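\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\dK}{\overrightarrow{K}}

\begin{document}

\title[Complete immersions in Eulerian digraphs]{A short proof of the linear bound for complete immersions in Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gir\~ao and Letzter showed that minimum degree linear in $t$ forces a simple Eulerian digraph to immerse the complete digraph on $t$ vertices. We give a short elementary proof of their theorem, which shows that minimum in-degree $96t$ is enough. The proof uses neither expanders nor the corresponding theorem for undirected graphs.
\end{abstract}

\maketitle

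\section{Introduction}

How large must the degrees of a graph be in order to force a clique of given order, under one of the standard containment relations? For a subdivision of $K_t$ the answer is of order $t^2$, by results of Bollob\'as and Thomason \cite{BT} and of Koml\'os and Szemer\'edi \cite{KS}. Much less is needed if the paths that represent the edges may share vertices. A (di)graph $G$ \emph{immerses} a (di)graph $H$ if one can represent the vertices of $H$ by distinct vertices of $G$, and each edge $uv$ of $H$ by a (directed) path from the representative of $u$ to that of $v$, so that no edge of $G$ is used twice.

DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar, and Scheide \cite{DDFMMS} obtained the first linear bound for undirected graphs: minimum degree $200t$ forces an immersion of $K_t$. The bound was lowered to $11t+7$ by Dvo\v{r}\'ak and Yepremyan \cite{DY}, and then to $7t+7$ by Gauthier, Le, and Wollan \cite{GLW}.

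Let $\dK_t$ be the \emph{complete digraph}, which has $t$ vertices and an edge $xy$ for each ordered pair of distinct vertices $x,y$. In general digraphs, no lower bound on the in- and out-degrees forces an immersion even of $\dK_3$; see \cite{Mader,DMMS}. The situation is different for \emph{Eulerian} digraphs, those in which in-degree and out-degree agree at every vertex. For these, DeVos, McDonald, Mohar, and Scheide \cite{DMMS} proved that minimum in-degree $t(t-1)$ forces an immersion of $\dK_t$. Answering a question of theirs, Gir\~ao and Letzter \cite{GL} replaced $t(t-1)$ by $\alpha t$, for a large absolute constant $\alpha$.

The proof in \cite{GL}, which is the only one that we know of, develops sublinear expansion for Eulerian digraphs. It immerses a dense digraph in an expander, with separate arguments for large and small expanders, then packs short cycles in an Eulerian completion of that digraph, and finally applies the undirected theorem from \cite{DDFMMS}. Here we give a direct proof that needs none of these steps and yields an explicit constant.

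\begin{theorem} \label{thm:main}
Let $t \ge 1$ be an integer. If $D$ is a simple Eulerian digraph in which all in-degrees are at least $96t$, then $D$ immerses $\dK_t$.
\end{theorem}

We rely on just two textbook facts: the edges of an Eulerian multi-digraph can be partitioned into directed cycles, and the edges of a regular bipartite multigraph can be partitioned into perfect matchings.

\subsection{Overview of the proof}

We remove the vertices one at a time, each time replacing the paths $xvy$ through the removed vertex $v$ by edges $xy$. This strategy comes from the undirected case \cite{DDFMMS}. Its difficulty is that parallel edges appear. Simply discarding them loses a logarithmic factor \cite[Section 2]{DDFMMS}, and the linear bounds in \cite{DDFMMS,DY} are obtained by keeping them incident with a small, highly structured set of vertices. We instead allow parallel edges everywhere and control them only on average.

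The proof has two ingredients. First, an Eulerian digraph that has all edges from one set of $t$ vertices to another immerses $\dK_t$. So we can avoid creating parallel edges for as long as $v$ has $t$ in-neighbours and $t$ out-neighbours; see Section~\ref{sec:prelims}. Second, we give the successive copies of an edge the costs $0,1,3,3,\dots$. In Section~\ref{sec:split} we show that, apart from one case in which the saving is large anyway, $v$ can be removed so as to save two thirds of the cost of its edges, up to an error of $6t$. Each edge has two ends, so some vertex meets edges worth twice the cost per vertex. As $2 \cdot \frac{2}{3} > 1$, the error can be absorbed and the cost per vertex stays at most $18t$. This cannot go on until only one vertex is left, which gives the contradiction in Section~\ref{sec:proof}. Section~\ref{sec:conclusion} contains some closing remarks.

\section{Preliminary lemmas} \label{sec:prelims}

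All digraphs are finite and have at least one vertex, and Eulerian digraphs need not be connected. A \emph{multi-digraph} may have loops and parallel edges. A \emph{simple} digraph has neither, but it may contain both $xy$ and $yx$. A loop adds one to the in-degree and one to the out-degree of its vertex, and is regarded as a directed cycle. In an Eulerian multi-digraph, the \emph{degree} of a vertex is the common value of its in- and out-degree, and the multi-digraph is \emph{$d$-regular} if all degrees equal $d$. We write $N^-(v)$ and $N^+(v)$ for the sets of in- and out-neighbours of $v$ other than $v$ itself.

To \emph{split} two edges $xv$ and $vy$ at $v$, where $x,y \neq v$, is to delete them and add a new edge $xy$, which is a loop if $x=y$. A split at $v$, like the deletion of a loop at $v$, lowers the in- and out-degree of $v$ by one and changes no other degree.

Call a multi-digraph \emph{$t$-free} if it does not immerse $\dK_t$. A directed walk from $x$ to $y$ contains a directed path from $x$ to $y$, so we may use edge-disjoint walks instead of paths in the definition of immersion. In particular, splits and deletions preserve $t$-freeness.

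We need the following theorem of K\"onig.

\begin{theorem}[\cite{Konig}] \label{thm:konig}
The edges of a $t$-regular bipartite multigraph can be partitioned into $t$ perfect matchings.
\end{theorem}

Our first lemma is a directed counterpart of the fact that $K_{t,t}$ immerses $K_t$, which is proved in \cite{DDFMMS}, also by colouring edges. Here the given edges go in one direction only, and, as in \cite{DMMS,GL}, the Eulerian property supplies paths that lead back.

\begin{lemma} \label{lem:nonedge}
Let $D$ be a $t$-free Eulerian multi-digraph, and let $A$ and $B$ be sets of at least $t$ vertices each, not necessarily disjoint. Then there are distinct vertices $a \in A$ and $b \in B$ such that $D$ has no edge from $a$ to $b$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $|A|=|B|=t$. Add a loop at each vertex of $A \cap B$; this keeps $D$ Eulerian and $t$-free. Now for every $(a,b) \in A \times B$ we can mark one edge $e_{ab}$ from $a$ to $b$.

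Partition the edges of $D$ into directed cycles. From the head of each marked edge, follow its cycle to the tail of the next marked edge (which may be the same edge). This gives $t^2$ edge-disjoint paths of unmarked edges, some possibly of length zero. Exactly $t$ of them start at each vertex of $B$, and exactly $t$ end at each vertex of $A$. Regard these paths as the edges of a $t$-regular bipartite multigraph between disjoint copies of $B$ and $A$. By Theorem~\ref{thm:konig}, they can be partitioned into $t$ perfect matchings, which we index as $M_a$ with $a \in A$.

Given distinct $a,a' \in A$, take the path in $M_a$ that ends at $a'$, and let $b$ be its first vertex. The edge $e_{ab}$ followed by this path is a walk from $a$ to $a'$. Different pairs $(a,a')$ use different paths and different marked edges. Hence $D$ immerses $\dK_t$, a contradiction.
\end{proof}

Next we pass to regular digraphs. Versions of this reduction appear in both \cite{DMMS} and \cite{GL}.

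\begin{lemma} \label{lem:regular}
Let $d \ge t$ be an integer. If there is a $t$-free simple Eulerian digraph with minimum degree at least $d$, then there is one which is $d$-regular.
\end{lemma}

\begin{proof}
If some vertex $v$ has degree greater than $d$, then Lemma~\ref{lem:nonedge} gives distinct $x \in N^-(v)$ and $y \in N^+(v)$ such that $xy$ is not an edge. Splitting $xv$ and $vy$ keeps the digraph simple. Repeat until all degrees equal $d$.
\end{proof}

\section{Splitting off a vertex} \label{sec:split}

We assign \emph{costs} to the edges of a multi-digraph $D$ as follows. For each ordered pair of distinct vertices $x,y$, list the edges from $x$ to $y$. The first costs $0$, the second costs $1$, and each later one costs $3$ and is called \emph{heavy}. Every loop costs $3$. When we remove an edge from $x$ to $y$ we always take the last one in the list, and new edges are put at the end, so the cost of an edge never changes. Let $c(D)$ be the total cost of the edges of $D$, and let $c_D(v)$ be the total cost of those incident with $v$.

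The following lemma is the main step of the proof.

\begin{lemma} \label{lem:split}
Let $t \ge 2$ and $d \ge 3t$, and let $v$ be a vertex of a $t$-free $d$-regular multi-digraph $D$ with at least two vertices. Then there is a $t$-free $d$-regular multi-digraph $D'$, obtained from $D-v$ by adding edges, for which one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \label{itm:a}
None of the added edges is a loop, and $c(D') \le c(D) - \frac{2}{3}c_D(v) + 6t$.
\item \label{itm:b}
Loops are added to at most one vertex, and $c(D') \le c(D) - \frac{d}{2} + 6t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We get rid of the edges at $v$ in three stages.

\smallskip
\emph{Stage 1.} For as long as possible, either delete a loop at $v$, or make a split at $v$ that removes at least one heavy edge and creates an edge of cost at most $1$. Let $s$ be the number of steps made, so that $v$ now has degree $d-s$ and no loops. At this point, let $p$ be the total cost of the edges at $v$, and let $h$ be the larger of the number of heavy in-edges of $v$ and the number of heavy out-edges of $v$.

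\smallskip
\emph{Stage 2.} While the degree of $v$ exceeds $h+2t$, make a split at $v$ that creates an edge of cost $0$. To see that this is possible, note that $v$ has more than $2t$ in-edges that are not heavy, and so $|N^-(v)| \ge t$. Likewise $|N^+(v)| \ge t$, and Lemma~\ref{lem:nonedge} provides the split.

\smallskip
\emph{Stage 3.} Pair the remaining in-edges of $v$ with the remaining out-edges so that splitting all the pairs creates as few loops as possible. Make these splits and delete $v$. The result $D'$ is $t$-free and $d$-regular.

\smallskip
Loops are created only in Stage 3. Moreover,
\begin{equation} \label{eqn:loops}
\text{if Stage 3 creates a loop at $x$, then every edge it creates is incident with $x$.}
\end{equation}
Indeed, if it created both $xx$ and $yz$ with $y,z \neq x$, then we could create $xz$ and $yx$ instead and get fewer loops. In particular, loops are added to at most one vertex.

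We now estimate the cost. Each step of Stage 1 removes edges of some total cost $q \ge 3$ and adds cost at most $1$, so it saves at least $q-1 \ge \max\{2, \frac{2}{3}q\}$. The values of $q$ sum to $c_D(v)-p$. Stages 2 and 3 together remove cost $p$, and they create at most $h+2t$ edges of positive cost. Therefore
\begin{equation} \label{eqn:saving}
c(D) - c(D') \ge \max\Big\{2s,\ \tfrac{2}{3}\big(c_D(v)-p\big)\Big\} + p - 3h - 6t.
\end{equation}

Suppose first that $h>0$, and consider the multi-digraph at the end of Stage 1. By symmetry, we may assume that $v$ has $h$ heavy in-edges; let $xv$ be one of them. The vertex $x$ sends at least three edges to $v$ and, since Stage 1 has stopped, at least two edges to each vertex of $N^+(v) \setminus \{x\}$. As $x$ has degree $d$, it follows that $|N^+(v)| \le d/2$. Only $|N^+(v)|$ of the $d-s$ out-edges of $v$ have cost $0$, and so
\[
p \ge 3h + \frac{d}{2} - s.
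\]
Together with \eqref{eqn:saving}, this gives \ref{itm:b}.

Now suppose that $h=0$. If $s \ge d/4$, then \eqref{eqn:saving} again gives \ref{itm:b}. Otherwise $d-s > 2t$, so Stage 3 creates exactly $2t$ edges. If one of them were a loop at a vertex $x$, then by \eqref{eqn:loops} there would have been at least $2t+1 \ge 5$ edges between $x$ and $v$ at the start of that stage. One of these would be heavy, contrary to $h=0$. So no loop is added, and \eqref{eqn:saving} gives \ref{itm:a}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

\begin{proof}
The case $t=1$ is trivial. Suppose that the theorem fails for some $t \ge 2$, and put $d=96t$. For a multi-digraph $D$, let $\ell(D)$ be the number of vertices that carry a loop, and define
\[
\Phi(D) = c(D) + 24t \cdot \ell(D).
\]
By Lemma~\ref{lem:regular} there is a simple $t$-free $d$-regular digraph, and it has $\Phi=0$. We may thus choose a $t$-free $d$-regular multi-digraph $D$ whose number of vertices $n$ is as small as possible subject to
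\[
\Phi(D) \le 18tn.
\]
A $d$-regular multi-digraph with one vertex has a loop, and hence has $\Phi \ge 24t$. So $n \ge 2$.

If $D$ has a loop, let $v$ be a vertex that carries one. Otherwise $\sum_u c_D(u) = 2c(D)$, and we let $v$ be a vertex with $c_D(v) \ge 2c(D)/n$. Apply Lemma~\ref{lem:split} to obtain $D'$.

If \ref{itm:b} holds, then $\ell(D') \le \ell(D)+1$, and so
\[
\Phi(D') \le \Phi(D) - 48t + 6t + 24t \le 18t(n-1).
\]
If \ref{itm:a} holds and $D$ has a loop, then $\ell(D') = \ell(D)-1$, and so
\[
\Phi(D') \le \Phi(D) + 6t - 24t \le 18t(n-1).
\]
If \ref{itm:a} holds and $D$ has no loops, then neither does $D'$, and so
\[
\Phi(D') = c(D') \le \Big(1-\frac{4}{3n}\Big)c(D) + 6t \le \Big(1-\frac{4}{3n}\Big)18tn + 6t = 18t(n-1).
\]
In each case $D'$ contradicts the minimality of $n$.
\end{proof}

\section{Concluding remarks} \label{sec:conclusion}

The linear bound for undirected graphs, which is an ingredient in \cite{GL}, can now be deduced from the directed one. A short argument in \cite[Section 2]{DDFMMS} shows that every simple graph with minimum degree at least $4k$ has a subgraph in which all degrees are even and at least $2k$. Orienting this subgraph along Euler tours and applying Theorem~\ref{thm:main}, we see that minimum degree $384t$ forces an immersion of $K_t$. This is weaker than the bounds in \cite{DDFMMS,DY,GLW}, but it avoids the Edmonds--Gallai theorem used in \cite{DDFMMS,DY}.

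Following \cite{DMMS}, let $f(t)$ be the least minimum degree that forces an immersion of $\dK_t$ in a simple Eulerian digraph. Then $t-1 \le f(t) \le 96t$, and the lower bound is attained for $t \le 4$ \cite{DMMS}. We chose the costs to keep the proof short, and do not expect the constant $96$ to be close to the truth.

\begin{question}
Is $f(t) = (1+o(1))t$?
\end{question}

\begin{thebibliography}{9}

\bibitem{BT}
B. Bollob\'as and A. Thomason, \emph{Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs}, European J. Combin. \textbf{19} (1998), 883--887.

\bibitem{DDFMMS}
M. DeVos, Z. Dvo\v{r}\'ak, J. Fox, J. McDonald, B. Mohar, and D. Scheide, \emph{A minimum degree condition forcing complete graph immersion}, Combinatorica \textbf{34} (2014), 279--298; arXiv:1101.2630.

\bibitem{DMMS}
M. DeVos, J. McDonald, B. Mohar, and D. Scheide, \emph{Immersing complete digraphs}, European J. Combin. \textbf{33} (2012), 1294--1302; arXiv:1109.3741.

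\bibitem{DY}
Z. Dvo\v{r}\'ak and L. Yepremyan, \emph{Complete graph immersions and minimum degree}, J. Graph Theory \textbf{88} (2018), 211--221; arXiv:1512.00513.

\bibitem{GLW}
G. Gauthier, T.-N. Le, and P. Wollan, \emph{Forcing clique immersions through chromatic number}, European J. Combin. \textbf{81} (2019), 98--118; arXiv:1703.08235.

\bibitem{GL}
A. Gir\~ao and S. Letzter, \emph{Immersion of complete digraphs in Eulerian digraphs}, Israel J. Math. \textbf{260} (2024), 401--425; arXiv:2108.13959.

\bibitem{KS}
J. Koml\'os and E. Szemer\'edi, \emph{Topological cliques in graphs II}, Combin. Probab. Comput. \textbf{5} (1996), 79--90.

\bibitem{Konig}
D. K\"onig, \emph{\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre}, Math. Ann. \textbf{77} (1916), 453--465.

\bibitem{Mader}
W. Mader, \emph{Degree and local connectivity in digraphs}, Combinatorica \textbf{5} (1985), 161--165.

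\end{thebibliography}

\end{document}
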